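# Self-Regularization in Bayesian Mixtures: Universal Bounds and Exact Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many clusters a Bayesian mixture model can report when nothing is assumed about the data. For every kernel, base measure and data set, we prove that the posterior number of components of a standard mixture of finite mixtures has an exponential tail beyond a constant multiple of a numerical rank of the likelihood. For a Dirichlet process mixture, the same holds for the number of clusters, with $\log n$ added to the rank. These non-asymptotic inequalities are Bayesian counterparts of the support-size bounds for the nonparametric maximum likelihood estimator, and they require no prior mass or testing condition. For Gaussian mixtures with bounded, nondegenerate covariances and sub-Gaussian data in $\mathbb R^d$, they give $O((\log n)^d)$ clusters. Matching lower bounds then determine the order of growth, under both priors and in every dimension, for location mixtures whose true mixing distribution has a continuous part. A normal model with the wrong variance serves as a running example.

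## 1 Introduction

Mixture models are widely used to count latent groups, such as cell types or ancestral populations. Two Bayesian formulations dominate this practice: the mixture of finite mixtures (MFM; Richardson and Green, 1997; Miller and Harrison, 2018) and the Dirichlet process mixture (DPM; Ferguson, 1973; Lo, 1984).

Both model the observations $\mathbf x=(x_1,\dots,x_n)$ as an iid sample from
$$f_G(x)=\int_\Theta\psi(x,\theta)\,dG(\theta),$$
where $\psi$ is a kernel and $G$ is a random discrete distribution whose atoms are drawn iid from a base measure $H$.

- In the MFM, the number of atoms $K$ has prior probabilities $(p_k)_{k\ge1}$, and the weights given $K$ are Dirichlet$(\gamma,\dots,\gamma)$.
- In the DPM, $G$ is a Dirichlet process with concentration parameter $\tau>0$.

Each observation is allocated to one component of $G$. The number of clusters $T$ is the number of components that receive an observation.

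Most of what is known about $K$ and $T$ concerns data from a finite mixture of the chosen kernel. The MFM is then consistent for the number of components (Nobile, 1994; Guha et al., 2021). The DPM is not (Miller and Harrison, 2014), and its number of clusters grows logarithmically (Ascolani, 2026).

Much less is known for other data. Cai et al. (2021) prove that a slightly misspecified kernel makes the MFM posterior of $K$ diverge. They give no rate, and they conjecture divergence for the DPM as well. Yang et al. (2019) bound ratios of successive posterior probabilities of $T$ from below, and leave open the case of data from an infinite mixture. Upper bounds are available for priors whose penalty increases with $n$ (Ohn and Lin, 2023), and Rajkowski (2019) studies the single most probable partition. For a fixed prior, one can compare its tail with the prior mass near the true density (Ghosal and van der Vaart, 2017, Chapter 8). That argument depends on the sampling distribution, and the usual prior mass estimates lose a logarithmic factor.

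The picture is clearer for the nonparametric maximum likelihood estimator (NPMLE). It can be taken to have no more atoms than there are distinct observations (Lindsay, 1983). For univariate Gaussian mixtures and sub-Gaussian data it has $O(\log n)$ atoms (Polyanskiy and Wu, 2020), a property known as self-regularization. Han et al. (2026) extend this property to all dimensions, with bounds of order $(\log n/\log\log n)^d$ on compact parameter sets. Jiang (2026) obtains sparsity for a randomly reweighted NPMLE from an effective dimension of the fitted values. These results use the optimality of a maximizer, which a posterior draw does not have. The following example shows the questions that remain on the Bayesian side.

**Example 1:** Let the kernel be $\mathcal N(\theta,I_d)$ and let $H$ be a nondegenerate normal distribution. Suppose the data come from $\sum_{j=1}^J\pi_j\mathcal N(\mu_j,\sigma^2I_d)$. If $\sigma^2>1$, no finite mixture of the kernel reproduces this density, although larger mixtures come ever closer. If $\sigma^2<1$, the density is not even a limit of such mixtures. How large are $K$ and $T$ under the posterior? We show that both are $O((\log n)^d)$ for every $\sigma^2$, and that this order is exact when $\sigma^2>1$. □

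The paper proceeds as follows. Section two defines the rank of a mixture likelihood and states that, for every data set, this rank controls the number of components. Section three evaluates the rank for common kernels and shows that the resulting orders are attained. Section four discusses what remains open. All proofs are given in the appendix.

## 2 Self-Regularization of Bayesian Mixtures

We first fix notation. We write $\Pi[\cdot\mid\mathbf x]$ for the posterior, $Gg=\int g\,dG$, and $(a)_j=a(a+1)\cdots(a+j-1)$. The Euclidean norm is $|\cdot|$. Positive constants $c,C$ may change from line to line and never depend on $n$. In this section the data are fixed, and the sample and parameter spaces are arbitrary.

### 2.1 On the Rank of a Mixture Likelihood

We use the following condition, which only makes the posterior well defined.

**[A0]** We have $0<f_H(x_i)<\infty$ for each $i$, and the marginal likelihood of $\mathbf x$ is finite.

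Normalize the kernel by the prior predictive density:
$$g_i(\theta)=\psi(x_i,\theta)/f_H(x_i),\qquad\text{so that }Hg_i=1.$$
For $\epsilon>0$, let $\operatorname{rk}_\epsilon(\mathbf x)$ be the least $m\ge1$ for which there are a measurable map $u:\Theta\to\mathbb R^m$ and vectors $c_1,\dots,c_n\in\mathbb R^m$ with
$$|g_i(\theta)-\langle c_i,u(\theta)\rangle|\le\epsilon\quad\text{for all }i\le n,\ \theta\in\Theta.\tag{1}$$
Up to the tolerance $\epsilon$, the data then see $G$ only through the $m$ summaries $Gu$. Taking the functions $g_i$ themselves as coordinates of $u$ shows that the rank is at most the number of distinct observations.

By Carathéodory's theorem, any value of $Gu$ is reproduced by a distribution with $m+1$ atoms. This is a standard device in the theory of mixtures (Lindsay, 1983; Ghosal and van der Vaart, 2001). Existence of a small mixture does not, however, say how much prior mass the small mixtures carry. Our main step is a version of the theorem for measures: the prior law of $Gu$ under $k$ components is dominated by $\binom{k}{m+2}^2$ times its law under $m+2$ components. For fixed $m$ this factor is polynomial in $k$, so an exponential prior tail overcomes it.

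### 2.2 Mixtures of Finite Mixtures

We impose the following condition on the MFM prior.

**[A1]** We have $0<\gamma\le1$ and $p_1>0$. For some $c_0\in(0,1]$, $p_{k+1}\ge c_0p_k/k$ for all $k\ge1$. Moreover, $\limsup_kp_{k+1}/p_k<1$.

The condition allows Poisson, geometric and negative binomial priors on $K$, together with the common choice $\gamma=1$.

**Theorem 1.** *Assume [A0] and [A1]. Let $R_n=\operatorname{rk}_\epsilon(\mathbf x)$ with $\epsilon=c_0\gamma^2/(200n^3)$, and let $r=R_n+2$. For every $k\ge r$,*
$$\Pi[K=k\mid\mathbf x]\le\binom kr^2\frac{p_k}{p_r}.\tag{2}$$
*Consequently, there is a constant $A$, depending only on $(p_k)$, such that*
$$\Pi[K\ge t\mid\mathbf x]\le Ae^{-t/A}\quad\text{for all }t\ge AR_n.$$

**Remark 1.** The kernel, the base measure and the data enter only through $R_n$. The observations may be dependent or chosen by an adversary. Since $T\le K$, the tail bound also applies to $T$.

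**Remark 2.** Theorem 1 contains a Bayesian form of Lindsay's bound: the posterior mean of $K$ is at most a constant times the number of distinct observations. On a finite sample space it is bounded uniformly in $n$ and in the data.

### 2.3 Dirichlet Process Mixtures

The comparison behind Theorem 1 is uniform over $\gamma\in(0,1]$. We may therefore apply it with a value of $\gamma$ that decreases with $n$. Finite mixtures with small $\gamma$ approximate the Dirichlet process (Ishwaran and Zarepour, 2002), and a quantitative comparison of their partition probabilities gives the next result.

**Theorem 2.** *Consider the DPM and assume [A0]. Let $R_n=\operatorname{rk}_\epsilon(\mathbf x)$ with $\epsilon=\tau/(2n^3)$, and let $r=R_n+2+\lceil\log n\rceil$. For every integer $t\ge r$,*
$$\Pi[T=t\mid\mathbf x]\le e\max(1,e/\tau)^r\left(\frac{4e^2\tau r}{t}\right)^t.\tag{3}$$
*Consequently, there is a constant $A$, depending only on $\tau$, such that*
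$$\Pi[T\ge t\mid\mathbf x]\le Ae^{-t/A}\quad\text{for all }t\ge A(R_n+\log n).$$

**Remark 3.** The term $\log n$ cannot be removed. If the kernel does not depend on $\theta$, then $R_n=1$ and the posterior equals the prior, under which $T\sim\tau\log n$.

## 3 Growth of the Number of Clusters

### 3.1 Upper Bounds for Arbitrary Data

For smooth kernels, bounding the rank is a problem of polynomial approximation. Below, $R_n$ is the rank in either theorem.

**Proposition 1.** *Let $n\ge3$ and fix $C_1\ge1$. The following bounds hold with a constant $C$ that does not depend on $n$ or $\mathbf x$.*

**(i)** *Exponential families. Let $\psi(x,\theta)=\psi_0(x)\exp\{\langle s(x),\theta\rangle-\Lambda(\theta)\}$, where $\psi_0>0$, $\Theta\subset\mathbb R^d$ is bounded and $\Lambda$ is bounded on $\Theta$. Let $H$ be arbitrary.*

- *If $\max_i|s(x_i)|\le C_1\log n$, then $R_n\le C(\log n)^d$.*
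- *If $\max_i|s(x_i)|\le(\log n)^{3/4}$, then $R_n\le C(\log n/\log\log n)^d$.*

**(ii)** *Gaussian location-scale families. Let $\psi(\cdot,\theta)$ be the $\mathcal N(\mu,\Sigma)$ density on $\mathbb R^d$, where $\theta=(\mu,\Sigma)$ and $\sigma_1^2I_d\preceq\Sigma\preceq\sigma_2^2I_d$ for fixed $0<\sigma_1\le\sigma_2$. Suppose that, for some $\alpha\in(0,2]$,*
$$H(|\mu-x|\le1)\ge ce^{-C|x|^\alpha}\quad\text{for all }x.$$
*If $\max_i|x_i|\le C_1(\log n)^{1/\alpha}$, then $R_n\le C(\log n)^{d(1/2+1/\alpha)}$.*

**Remark 4.** Take $\alpha=2$ and a normal prior on $\mu$. Theorems 1 and 2 then give $O((\log n)^d)$ clusters whenever the observations lie in a ball of radius $O(\sqrt{\log n})$. For $d=1$, this is the order obtained by Polyanskiy and Wu (2020) for the NPMLE. The exponent is the dimension of the data, even though each component also has an unknown covariance matrix.

### 3.2 Exact Orders under Misspecification

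We now show that the orders above are attained for Gaussian location mixtures. Let $\psi(x,\theta)=\phi(x-\theta)$, with $\phi$ the standard normal density on $\mathbb R^d$. Let $\mathbf X=(X_1,\dots,X_n)$ be iid from $f_0=f_{G_0}$.

**[A2]** One of the following holds.

**(i)** *Compact support:* $\Theta$ is a compact cube and $H\ge c\,\mathrm{Leb}$ on $\Theta$. The distribution $G_0$ is supported on $\Theta$, and $G_0\ge c\,\mathrm{Leb}$ on some subcube. In this case set
$$k_n=(\log n/\log\log n)^d.$$

**(ii)** *Unbounded support:* $\Theta=\mathbb R^d$. For some $\alpha\in(0,2]$, both $H$ and $G_0$ dominate the measure $ce^{-C|\theta|^\alpha}d\theta$, and $\int e^{c|\theta|^\alpha}dG_0<\infty$. In this case set
$$k_n=(\log n)^{d(1/2+1/\alpha)}.$$

The constant $c$ may be arbitrarily small and $G_0$ may have atoms. Thus [A2] covers a finite mixture with an arbitrarily slight continuous contamination of its mixing distribution.

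**Theorem 3.** *Assume [A2]. There are constants $0<c<C<\infty$ for which the following limits hold in probability.*

**(i)** *For an MFM satisfying [A1],*
$$\Pi[\,ck_n\le T\le K\le Ck_n\mid\mathbf X\,]\to1.$$

**(ii)** *For the DPM with any fixed $\tau>0$,*
$$\Pi[\,c(k_n+\log n)\le T\le C(k_n+\log n)\mid\mathbf X\,]\to1.$$

**Remark 5.** The lower bound of order $k_n$ rests on the trigonometric moment matrix method of Ma et al. (2025). For $d=1$, they show that $k_n$ is the order of the number of components needed to approximate such mixtures to polynomial accuracy. Theorem 3 shows that the MFM posterior uses no more than a constant times this number. The same is true of the DPM, except under [A2](i) with $d=1$, where the term $\log n$ is larger.

**Example 1 (Continued):** For every $\sigma^2$, the data satisfy $\max_i|X_i|\le C_1\sqrt{\log n}$ with probability tending to one. Proposition 1(ii) therefore gives $O((\log n)^d)$ clusters under both priors. For $\sigma^2>1$, we have $G_0=\sum_j\pi_j\mathcal N(\mu_j,(\sigma^2-1)I_d)$, which satisfies [A2](ii) with $\alpha=2$. The order $(\log n)^d$ is then exact, however close $\sigma^2$ is to one. □

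## 4 Discussion

A misspecified Bayesian mixture can report ever more clusters, but their number is limited by the numerical rank of the likelihood. The limit holds for each data set, and it needs no penalty that grows with the sample size. Under [A2], the order of the reported count is set by the sample size, the dimension and the tails of the data. It does not depend on how many groups an analyst would recognize.

Several cases are not covered. The restriction $\gamma\le1$ enters through a representation of gamma variables as scale mixtures of exponentials, and we have not removed it. We do not treat polynomially decaying priors on $K$ or Pitman–Yor mixtures. Our lower bounds concern location mixtures, and we do not identify the constants in Theorem 3. For a particular data distribution, the upper bounds need not be attained, as the correctly specified MFM shows.

## References

Antoniak, C. E. (1974). Mixtures of Dirichlet processes with applications to Bayesian nonparametric problems. *Ann. Statist.*, 2:1152–1174.

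Ascolani, F. (2026). Posterior concentration and adaptation of the mixing measure in Dirichlet process mixtures. arXiv:2606.29109.

Cai, D., Campbell, T., and Broderick, T. (2021). Finite mixture models do not reliably learn the number of components. *ICML*. arXiv:2007.04470.

Ferguson, T. S. (1973). A Bayesian analysis of some nonparametric problems. *Ann. Statist.*, 1:209–230.

Ghosal, S. and van der Vaart, A. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. *Ann. Statist.*, 29:1233–1263.

Ghosal, S. and van der Vaart, A. (2017). *Fundamentals of Nonparametric Bayesian Inference*. Cambridge University Press.

Guha, A., Ho, N., and Nguyen, X. (2021). On posterior contraction of parameters and interpretability in Bayesian mixture modeling. *Bernoulli*, 27:2159–2188.

Han, Y., Shen, Y., and Wu, Y. (2026). Self-regularization and structural adaptation of NPMLE for Gaussian mixture models in all dimensions. arXiv:2610.40566.

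Ishwaran, H. and Zarepour, M. (2002). Exact and approximate sum representations for the Dirichlet process. *Canad. J. Statist.*, 30:269–283.

Jiang, H. (2026). Polylogarithmic sparsity of randomly reweighted NPMLEs for Gaussian mixtures. arXiv:2610.01088.

Lindsay, B. G. (1983). The geometry of mixture likelihoods: a general theory. *Ann. Statist.*, 11:86–94.

Lo, A. Y. (1984). On a class of Bayesian nonparametric estimates: I. Density estimates. *Ann. Statist.*, 12:351–357.

Ma, Y., Wu, Y., and Yang, P. (2025). On the best approximation by finite Gaussian mixtures. arXiv:2404.08913.

Micchelli, C. A. (1980). A constructive approach to Kergin interpolation in $\mathbb R^k$: multivariate B-splines and Lagrange interpolation. *Rocky Mountain J. Math.*, 10:485–497.

Miller, J. W. and Harrison, M. T. (2014). Inconsistency of Pitman–Yor process mixtures for the number of components. *J. Mach. Learn. Res.*, 15:3333–3370.

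Miller, J. W. and Harrison, M. T. (2018). Mixture models with a prior on the number of components. *J. Amer. Statist. Assoc.*, 113:340–356.

Nobile, A. (1994). *Bayesian Analysis of Finite Mixture Distributions*. PhD thesis, Carnegie Mellon University.

Ohn, I. and Lin, L. (2023). Optimal Bayesian estimation of Gaussian mixtures with growing number of components. *Bernoulli*, 29. arXiv:2007.09284.

Polyanskiy, Y. and Wu, Y. (2020). Self-regularizing property of nonparametric maximum likelihood estimator in mixture models. arXiv:2008.08244.

Rajkowski, Ł. (2019). Analysis of the maximal a posteriori partition in the Gaussian Dirichlet process mixture model. *Bayesian Anal.*, 14. arXiv:1606.03275.

Richardson, S. and Green, P. J. (1997). On Bayesian analysis of mixtures with an unknown number of components. *J. R. Stat. Soc. B*, 59:731–792.

Schwartz, L. (1965). On Bayes procedures. *Z. Wahrsch. Verw. Gebiete*, 4:10–26.

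Yang, C.-Y., Xia, E., Ho, N., and Jordan, M. I. (2019). Posterior distribution for the number of clusters in Dirichlet process mixture models. arXiv:1905.09959.

## A Proofs of Main Results

Write $[n]=\{1,\dots,n\}$ and $L=\log n$. Let $E_k$ denote expectation over a mixing distribution with $k$ iid atoms from $H$ and Dirichlet$(\gamma,\dots,\gamma)$ weights. Define
$$Z_k=E_k\prod_{i=1}^nGg_i,\qquad Z_k^\epsilon=E_k\prod_{i=1}^n(Gg_i+2\epsilon).$$

### Two Comparison Lemmas

The densities in the first lemma are multivariate simplex splines, and the inequality can also be derived from the recurrence of Micchelli (1980). We give a direct proof.

**Lemma 1.** *Let $k\ge r\ge2$ and $a_1,\dots,a_k\in\mathbb R^{r-1}$. For $I\subset[k]$, let $\mu_I$ be the law of $\sum_{j\in I}V_ja_j$, where $(V_j)_{j\in I}$ is uniform on the probability simplex. Then*
$$\mu_{[k]}\le\binom{k-1}{r-1}\sum_{|I|=r}\mu_I.$$

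*Proof.* Suppose first that any $r$ of the points are affinely independent. Fix $I$ with $|I|=r$ and $j_0\in I$. Let $D_I$ be the absolute determinant of the vectors $a_j-a_{j_0}$, $j\in I\setminus\{j_0\}$. Then $\mu_I$ has density $(r-1)!/D_I$ on $\operatorname{conv}\{a_j:j\in I\}$.

Now let $V$ be uniform on the simplex indexed by $[k]$. The vector $(V_j)_{j\ne j_0}$ has density $(k-1)!$ on its support. Replace the coordinates indexed by $I\setminus\{j_0\}$ with $y=\sum_jV_ja_j$. This affine change of variables has Jacobian $D_I$. The remaining coordinates $(V_j)_{j\notin I}$ lie in a simplex of volume $1/(k-r)!$. Integrating them out, the density of $y$ is almost everywhere at most
$$\frac{(k-1)!}{(k-r)!\,D_I}=\binom{k-1}{r-1}\frac{(r-1)!}{D_I}.$$
This holds for every $I$. By Carathéodory's theorem, each point in the support of $\mu_{[k]}$ belongs to $\operatorname{conv}\{a_j:j\in I\}$ for some $I$ of size $r$. The inequality follows.

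For general points, take a limit of configurations of the above kind. All the measures are weakly continuous in $(a_j)$, and inequalities between finite Borel measures are preserved under weak limits. □

**Lemma 2.** *If $0<\gamma\le1$ and $k\ge r\ge\operatorname{rk}_\epsilon(\mathbf x)+2$, then $Z_k\le\binom kr^2Z_r^\epsilon$.*

*Proof.* Take $u$ and $c_i$ as in (1), padded with zeros so that they lie in $\mathbb R^{r-2}$.

A Gamma$(\gamma)$ variable is the product of a standard exponential variable and an independent Beta$(\gamma,1-\gamma)$ variable, the latter being $1$ when $\gamma=1$. The Dirichlet weights can therefore be written as
$$w_j=\frac{V_jB_j}{\sum_lV_lB_l},$$
where $V$ is uniform on the simplex and the $B_j$ are iid beta variables independent of $V$.

Put $a_j=B_j\,(1,u(\theta_j))\in\mathbb R^{r-1}$. These vectors are iid and independent of $V$. The vector $Gu$ is obtained from $\sum_jV_ja_j$ by dividing the last $r-2$ coordinates by the first. Apply Lemma 1 conditionally on $(a_j)$ and then take expectations. Each of the $\binom kr$ subsets contributes the same amount, so for every measurable $F\ge0$,
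$$E_kF(Gu)\le\binom{k-1}{r-1}\binom kr E_rF(Gu)\le\binom kr^2E_rF(Gu).$$

Choose $F(z)=\prod_i(\langle c_i,z\rangle+\epsilon)_+$. By (1),
$$\prod_iGg_i\le F(Gu)\le\prod_i(Gg_i+2\epsilon),$$
which completes the proof. □

### Proof of Theorem 1

Let $Z=\sum_kp_kZ_k$, so that $\Pi[K=k\mid\mathbf x]=p_kZ_k/Z$. By Lemma 2, inequality (2) follows once we show that $p_rZ_r^\epsilon\le Z$. Expanding the product gives
$$Z_r^\epsilon=\sum_{s=0}^n(2\epsilon)^sA_s,\qquad A_s=\sum_{S\subset[n],\,|S|=s}E_r\prod_{i\notin S}Gg_i.\tag{4}$$

We bound $A_s$ by giving each observation in $S$ a component of its own. Under $E_{r+s}$, write
$$G=w_0G'+\sum_{l=1}^sw_l\delta_{\theta_l}.$$
Here $G'$ has the $r$-component law, $(w_0,\dots,w_s)$ is Dirichlet$(r\gamma,\gamma,\dots,\gamma)$, the $\theta_l$ are iid from $H$, and these three objects are independent.

Expand $\prod_iGg_i$. For each $S$ of size $s$, keep the term in which the $l$th smallest element of $S$ is allocated to $\theta_l$ and all other indices are allocated to $G'$. These terms are distinct, and the discarded terms are nonnegative. Since $Hg_i=1$,
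$$Z_{r+s}\ge A_s\,E[w_0^{n-s}w_1\cdots w_s]=A_s\frac{\gamma^s(r\gamma)_{n-s}}{(r\gamma+s\gamma)_n}.$$
As $R_n\le n$, we have $r\le3n$. Using $\gamma\le1$,
$$\frac{(r\gamma+s\gamma)_n}{(r\gamma)_{n-s}}\le\frac{(r\gamma+s)_n}{(r\gamma)_{n-s}}=\frac{\prod_{j=n-s}^{n+s-1}(r\gamma+j)}{\prod_{j=0}^{s-1}(r\gamma+j)}\le\frac{(5n)^{2s}}{\gamma^s}.$$
Also, [A1] gives $p_{r+s}\ge p_r\{c_0/(4n)\}^s$. Hence
$$p_r(2\epsilon)^sA_s\le\left(\frac{200n^3\epsilon}{c_0\gamma^2}\right)^sp_{r+s}Z_{r+s}=p_{r+s}Z_{r+s}.$$
Summing over $s$ proves $p_rZ_r^\epsilon\le Z$, and so (2).

By [A1], there are $b,C_0>0$, depending only on $(p_k)$, such that $p_k/p_r\le C_0e^{-b(k-r)}$ for all $k\ge r\ge1$. Put $y=k/r$ and use $\binom kr\le(ey)^r$. The right side of (2) is at most
$$C_0\exp\{r[2+2\log y-b(y-1)]\}.$$
This is at most $C_0e^{-bk/2}$ once $y$ exceeds a constant depending on $b$. Summing over $k\ge t$ and using $r\le3R_n$ gives the tail bound. □

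### Proof of Theorem 2

For $b\subset[n]$, let $q(b)=\int\prod_{i\in b}g_i\,dH$, so that $q(\{i\})=1$. For a partition $\mathcal P$ of a subset of $[n]$, put
$$q(\mathcal P)=\prod_{b\in\mathcal P}(|b|-1)!\,q(b).$$
Let $\omega_t$ be the sum of $q(\mathcal P)$ over partitions of $[n]$ into $t$ blocks.

The prior probability of a partition $\mathcal P$ of $[n]$ with $t$ blocks is
$$\frac{\tau^t}{(\tau)_n}\prod_{b\in\mathcal P}(|b|-1)!\qquad\text{or}\qquad\frac{k!}{(k-t)!}\,\frac{\prod_{b\in\mathcal P}(\gamma)_{|b|}}{(k\gamma)_n}\tag{5}$$
under the Dirichlet process (Antoniak, 1974) or under $k\ge t$ components, respectively. In particular,
$$\Pi[T=t\mid\mathbf x]=\tau^t\omega_t/\Omega,\qquad\Omega=\sum_s\tau^s\omega_s.$$

We compare with finite mixtures having $\gamma=1/r$. Since $r\ge1+\log n$, for $1\le j\le n$,
$$1\le\frac{(\gamma)_j}{\gamma(j-1)!}=\prod_{l=1}^{j-1}\left(1+\frac\gamma l\right)\le e.\tag{6}$$

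*Lower bound on $Z_t$.* Keep only partitions with $t$ blocks. By (5) and (6),
$$Z_t\ge\frac{t!\,r^{-t}\omega_t}{(t/r)_n}.$$
For $t\ge r$,
$$\frac{(t/r)_n}{n!}=\prod_{j=1}^n\left(1+\frac{t/r-1}j\right)\le\exp\{(t/r)(1+\log n)\}\le e^t.$$
Together with $t!\ge(t/e)^t$, this yields
$$\tau^t\omega_t\le(e^2\tau r/t)^t\,n!\,Z_t.\tag{7}$$

*Upper bound on $Z_r^\epsilon$.* Use (4), and apply (5) and (6) to $[n]\setminus S$ with $k=r$. We have $r\gamma=1$, $\gamma^sr!/(r-s)!\le1$ for $s\le r$, and $n!/(n-|S|)!\le n^{|S|}$. Therefore
$$n!\,Z_r^\epsilon\le\sum_{S\subset[n]}(2\epsilon n)^{|S|}\sum_{\mathcal P}e^{|\mathcal P|}q(\mathcal P),$$
where the inner sum is over partitions of $[n]\setminus S$ with at most $r$ blocks.

Adding the elements of $S$ as singletons gives a partition $\mathcal P'$ of $[n]$ with $q(\mathcal P')=q(\mathcal P)$. Moreover,
$$e^{|\mathcal P|}\le\max(1,e/\tau)^r\,\tau^{|\mathcal P'|-|S|}.$$
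For fixed $S$, the map $\mathcal P\mapsto\mathcal P'$ is injective. Hence
$$n!\,Z_r^\epsilon\le\max(1,e/\tau)^r\,(1+2\epsilon n/\tau)^n\,\Omega\le e\max(1,e/\tau)^r\,\Omega.\tag{8}$$

Lemma 2 gives $Z_t\le4^tZ_r^\epsilon$, and combining this with (7) and (8) proves (3). The right side of (3) is at most $e^{1-t}$ when
$$t/r\ge\max\{1,\,4e^4\tau,\,\log(e/\tau)\}.$$
Since $r\le4(R_n+\log n)$, the tail bound follows by summation. □

### Proof of Proposition 1

Since $R_n\le n$, it suffices to consider large $n$.

**(i)** Let $B=\max_i\sup_\theta|\langle s(x_i),\theta\rangle|$. In $g_i$, the factor $\psi_0(x_i)$ cancels, and the remaining denominator is at least $ce^{-B}$. Replace $e^{\langle s(x_i),\theta\rangle}$ in the numerator by its Taylor polynomial of degree $N-1$. The result is a linear combination of the functions $e^{-\Lambda(\theta)}\theta^l$ with multi-indices of total degree less than $N$. There are at most $N^d$ of these.

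The error in $g_i$ is at most $Ce^{2B}(eB/N)^N$. It is at most $n^{-4}$ in each of the following cases, provided $C_2$ is large:

- $B\le CL$ and $N=\lceil C_2L\rceil$;
- $B\le CL^{3/4}$ and $N=\lceil C_2L/\log L\rceil$.

**(ii)** Let $D=C_1L^{1/\alpha}$, so that $D\ge\sqrt L$. The assumption on $H$ gives $f_H(x_i)\ge n^{-C}$. It is therefore enough to approximate the functions $\psi(\cdot,\theta)$ on $[-D,D]^d$, uniformly within $n^{-C_2}$, from a single linear space of dimension $O((D\sqrt L)^d)$. Here $C_2$ is a large constant.

The kernel is entire in its first argument, and
$$|\psi(x+\mathrm iy,\theta)|\le C\exp\{|y|^2/(2\sigma_1^2)\}.$$
Consider the periodic function
$$F_\theta(z)=\psi\big((D\cos z_1,\dots,D\cos z_d),\theta\big),$$
and put $v=\sqrt L/D\le1$. If $|\operatorname{Im}z_j|\le v$, then $|\operatorname{Im}(D\cos z_j)|\le2\sqrt L$. Shifting contours shows that the Fourier coefficient of $F_\theta$ with index $l\in\mathbb Z^d$ has modulus at most
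$$Cn^{2d/\sigma_1^2}e^{-v\|l\|_1}.$$

Discarding the indices with $\|l\|_\infty\ge N$ causes an error of at most $Cn^{2d/\sigma_1^2}v^{-d}e^{-vN}$. This is at most $n^{-C_2}$ for $N=\lceil C_3D\sqrt L\rceil$ with $C_3$ large. As $F_\theta$ is even in each variable, the truncated series lies in the span of the $N^d$ functions $\prod_j\cos(l_jz_j)$ with $0\le l_j<N$. Their coefficients supply the map $u$ in (1). □

### Proof of Theorem 3

With probability tending to one, $\max_i|X_i|\le L^{3/4}$ under [A2](i), and $\max_i|X_i|\le C_1L^{1/\alpha}$ under [A2](ii). The upper bounds thus follow from Proposition 1 and Theorems 1 and 2.

We prove the lower bounds in four steps. Write
$$\ell(G)=\prod_i\frac{f_G(X_i)}{f_0(X_i)},\qquad\Delta=n^{-1/50}.$$

**Step 1: the marginal likelihood.** We show that, under either prior,
$$\int\ell\,d\Pi\ge\exp(-n^{0.9})\quad\text{with probability tending to one}.\tag{9}$$

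Partition $\Theta$ into congruent cubes $Q$ with side of order $1/n$, and set $G_n=\sum_QG_0(Q)H(\cdot\mid Q)$. By [A2],
$$\mathrm{KL}(G_n\|H)\le\sum_QG_0(Q)\log\frac1{H(Q)}\le CL.$$
Also $\|f_{G_n}-f_0\|_1\le C/n$, and each moment of $G_n$ is bounded uniformly in $n$.

Let $k=\lceil n^{4/5}\rceil$. Let $\tilde E$ denote expectation over $G=\sum_{j\le k}w_j\delta_{\theta_j}$ with Dirichlet$(\gamma,\dots,\gamma)$ weights and iid atoms from $G_n$. Changing measure and applying Jensen's inequality gives
$$-\log E_k\ell\le k\,\mathrm{KL}(G_n\|H)+\sum_{i=1}^n\tilde E\log^+\frac{f_0(X_i)}{f_G(X_i)}.\tag{10}$$

Let $U=f_G(X)/f_0(X)$, where $X\sim f_0$ is independent of this $G$. For fixed $x$, the variable $f_G(x)$ has mean $f_{G_n}(x)$ and variance at most $Cf_{G_n}(x)/k$. The moment bounds and the Cauchy–Schwarz inequality give $\int f_{G_n}^{1/2}\le C$. Hence
$$E|U-1|\le Ck^{-1/2}.$$

Since $f_0\le\phi(0)$, Jensen's inequality gives $\log^+(1/U)\le\sum_jw_j|X-\theta_j|^2/2$. The right side has a bounded second moment. Splitting according to whether $U<1/2$,
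$$E\log^+(1/U)\le2E|U-1|+C\,P(U<1/2)^{1/2}\le Ck^{-1/4}.$$
The right side of (10) is therefore nonnegative with mean $O(n^{4/5}L)$.

For the MFM, $\int\ell\,d\Pi\ge p_kE_k\ell$, and $-\log p_k=O(k\log k)$ by [A1]. For the DPM, take $\gamma=1$ and $n$ so large that $k\ge\tau$. By (5), every partition is at least $\{\min(1,\tau)/(kn)\}^k$ times as likely under the Dirichlet process as under $k$ components. So $\int\ell\,d\Pi$ is at least this factor times $E_k\ell$. In both cases, Markov's inequality proves (9).

**Step 2: a posterior draw must fit the observed summaries.** Let $\mathcal B_n$ be a measurable set of pairs $(G,\mathbf x)$. Suppose that, for every $G$, an iid sample from $f_G$ satisfies $(G,\mathbf x)\in\mathcal B_n$ with probability at most $\exp(-n^{0.95})$. Then
$$\Pi[(G,\mathbf X)\in\mathcal B_n\mid\mathbf X]\to0\quad\text{in probability}.\tag{11}$$
Indeed, by Fubini's theorem the numerator $\int1_{\mathcal B_n}\ell\,d\Pi$ has mean at most $\exp(-n^{0.95})$, and (9) bounds the denominator. This is the argument of Schwartz (1965).

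Let $\delta>0$ and let $N$ be an integer bounded by a power of $L$. Both are chosen in Step 3. Consider the frequencies
$$\Xi=\delta\{-N+1,\dots,N-1\}^d,$$
and use hats for characteristic functions.

By Hoeffding's inequality, the empirical characteristic function of a sample from $f_G$ is within $\Delta$ of $\hat f_G$ on $\Xi$, except with probability $4(2N)^d\exp(-n^{0.96}/4)$. Apply (11), and apply the same inequality to the actual sample. Since $\hat f_G(\xi)=\hat G(\xi)e^{-|\xi|^2/2}$, the posterior probability of
$$\max_{\xi\in\Xi}|\hat G(\xi)-\hat G_0(\xi)|\le2\Delta\,e^{d\delta^2N^2/2}\tag{12}$$
tends to one in probability.

Let $W$ be the total weight of the components that receive no observation. Given the allocations, its posterior mean is at most $K/n$ for the MFM and at most $\tau/n$ for the DPM. In view of the upper bound on $K$, we may also restrict attention to the event $W\le n^{-1/2}$.

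**Step 3: too few clusters cannot satisfy (12).** For a finite measure $\nu$, define the $N^d\times N^d$ matrix
$$M(\nu)=\big(\hat\nu(\delta(l-l'))\big)_{l,l'\in\{0,\dots,N-1\}^d}.$$
It is positive semidefinite, and its rank is at most the number of points in the support of $\nu$. Let $\lambda$ be the smallest eigenvalue of $M(G_0)$.

Let $G^{\rm occ}$ be the part of $G$ made up of the occupied components, without renormalization. If $T<N^d$, then $M(G^{\rm occ})$ is singular. On the event (12), it follows that
$$\lambda\le\|M(G_0)-M(G^{\rm occ})\|_{\rm op}\le N^d\big(2\Delta\,e^{d\delta^2N^2/2}+W\big).$$
For large $n$, this contradicts $W\le n^{-1/2}$ provided that
$$\lambda N^{-d}e^{-d\delta^2N^2/2}\ge n^{-1/100}.\tag{13}$$
It remains to verify (13) with $N^d$ of order $k_n$. Below, $\eta>0$ is a small constant, and $C$ does not depend on $\eta$.

Under [A2](ii), put
$$D=(\eta L)^{1/\alpha},\qquad\delta=2\pi/D,\qquad N=\lfloor D\sqrt{\eta L}\rfloor.$$
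On $[-D/2,D/2]^d$, we have $G_0\ge cn^{-C\eta}\,\mathrm{Leb}$, and the functions $e^{\mathrm i\delta\langle l,\theta\rangle}$ are orthogonal. Thus $\lambda\ge cn^{-C\eta}D^d$. Since $\delta^2N^2\le4\pi^2\eta L$, (13) holds for small $\eta$ and large $n$.

Under [A2](i), put $N=\lfloor\eta L/\log L\rfloor$ and $\delta=1/N$. Let $h\le1$ be the side of a cube on which $G_0\ge c\,\mathrm{Leb}$. The matrix of Lebesgue measure on this cube is a tensor product, and a translation only conjugates it by a diagonal unitary matrix. Hence $\lambda\ge c\lambda_1^d$, where
$$\lambda_1=\min_P\int_0^h|P(e^{\mathrm i\theta/N})|^2\,d\theta.$$
The minimum is over polynomials of degree less than $N$ whose coefficient vector has Euclidean norm one.

For $y\in[0,h/N]$, the points $z_j=\exp\{\mathrm i(y+jh/N)/N\}$, $0\le j<N$, are at least $h/(2N^2)$ apart. Each of their Lagrange basis polynomials therefore has coefficients of total modulus at most $(4N^2/h)^N$. Interpolating $P$ gives
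$$1\le(4N^2/h)^N\sum_j|P(z_j)|.$$
Apply the Cauchy–Schwarz inequality and integrate over $y$ to obtain
$$\lambda_1\ge hN^{-2}(4N^2/h)^{-2N}\ge n^{-C\eta}.$$
Again, (13) holds for small $\eta$ and large $n$.

We have shown that $\Pi[T\ge ck_n\mid\mathbf X]\to1$ under both priors. This completes part (i) of the theorem. It also completes part (ii) under [A2](ii), where $k_n\ge L$.

**Step 4: the Dirichlet process creates at least $c\log n$ clusters.** Assume [A2](i). For any distributions $G,G'$ on the compact set $\Theta$,
$$f_{G'}(x)/f_G(x)\le e^{C(1+|x|)}.\tag{14}$$
Under $f_G$, the variable $Y=f_H(X)/f_G(X)$ is nonnegative with mean one. By (14), its second moment is at most a constant $C_4$, uniformly in $G$. The inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives
$$P\Big(\sum_iY_i<n-n\Delta\Big)\le\exp\{-n\Delta^2/(2C_4)\}.$$
Apply (11) to the DPM with concentration $\tau/2$. Under that posterior, the probability of
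$$\sum_i\left\{\frac{f_H(X_i)}{f_G(X_i)}-1\right\}\ge-n\Delta\tag{15}$$
tends to one in probability.

Let $\mathcal M(\tau)$ be the marginal likelihood of the DPM with concentration $\tau$. A Dirichlet process with this concentration has the law of $(1-V)G+VG'$. Here $G$ and $G'$ are Dirichlet processes with concentration $\tau/2$, $V$ is Beta$(\tau/2,\tau/2)$, and all three are independent. Therefore
$$\frac{\mathcal M(\tau)}{\mathcal M(\tau/2)}=E\prod_i(1+Vy_i),\qquad y_i=\frac{f_{G'}(X_i)}{f_G(X_i)}-1,$$
where $G$ now follows its posterior and $(G',V)$ follow their priors.

On the event $\max_i|X_i|\le L^{3/4}$, (14) gives $|y_i|\le n^{o(1)}$ uniformly. Suppose that $G$ satisfies (15) and that $V\le n^{-0.99}$. Use $\log(1+z)\ge z-z^2$ for $z\ge-1/2$, Jensen's inequality over $G'$, and $Ef_{G'}=f_H$. For large $n$, we obtain
$$E_{G'}\prod_i(1+Vy_i)\ge\exp\{-n^{0.01}\Delta-n^{-0.98+o(1)}\}\ge\tfrac12.$$
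Since $P(V\le n^{-0.99})\ge cn^{-0.99\tau/2}$, it follows that
$$\mathcal M(\tau)/\mathcal M(\tau/2)\ge cn^{-0.99\tau/2}$$
with probability tending to one.

Finally, by (5), the posterior with concentration $\tau$ satisfies
$$E[2^{-T}\mid\mathbf X]=\frac{(\tau/2)_n\,\mathcal M(\tau/2)}{(\tau)_n\,\mathcal M(\tau)}\le Cn^{-\tau/2}\,n^{0.99\tau/2}=Cn^{-\tau/200}$$
with probability tending to one. As $\log2<1$, Markov's inequality gives $\Pi[T\le\tau L/200\mid\mathbf X]\to0$ in probability. Together with Step 3, this proves part (ii). □
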